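\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\bk}{\Bbbk}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\gd}{\mathsf{gd}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
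\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Primitive algebras in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kaplansky's theorem to symmetric tensor categories of moderate growth over an arbitrary field: a primitive ind-algebra that satisfies a polynomial identity is simple, artinian, absolutely flat and finite over its centre. In braided categories we prove the same for ind-algebras that are finite over their centre. Conversely, we show that Kaplansky's theorem and Nakayama's lemma each characterise moderate growth among pretannakian categories, in every characteristic. Finally, we show that for arbitrary artinian ind-algebras the Wedderburn--Artin theory already fails in the representation category of $SL_2$.
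\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kaplansky \cite{Ka}, a primitive algebra that satisfies a polynomial identity is simple and finite dimensional over its centre. In particular it is artinian and absolutely flat. This contains both the fact that simple commutative rings are fields and the basic structure theory of finite dimensional algebras. In this paper we determine the pretannakian categories in which Kaplansky's theorem holds.

The two special cases were studied by Coulembier and Sherman. Consider a pretannakian category $\cC$ over an algebraically closed field that is \emph{well-fibered}, meaning that it has a symmetric tensor functor to a geometrically reductive and maximally nilpotent category. Then \cite[Theorem~A]{CS} states that simple commutative ind-algebras are artinian and absolutely flat, that semisimple commutative ind-algebras are products of simple ones, and that, in positive characteristic, semisimple algebras in $\cC$ itself are absolutely flat products of simple algebras. By \cite{C2,CFNO}, this covers all categories that fibre over $\Ver_{p^\infty}$. These include the finite ones, by \cite{OA,CF}, and conjecturally all those of moderate growth in characteristic $p$, see \cite{BEO}. Algebras in finite tensor categories were treated in \cite{CSZ}, following work of Skryabin \cite{S1} on Hopf algebras. For related results on simple current algebras and on coideal subalgebras with a polynomial identity we refer to \cite{SY,S2}.

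Our first result extends \cite[Theorem~A]{CS} to ind-algebras that need be neither commutative nor of finite length. It requires no fibre functor and no condition on the field. The following will be proved as Theorems~\ref{thm:main} and~\ref{thm:equiv}.

\medskip

{\bf Theorem A:} {\em Let $\cC$ be a braided tensor category of moderate growth and $A$ an algebra in $\Ind\cC$. Assume that $\cC$ is symmetric and $A$ satisfies a polynomial identity, or that $A$ is finite over its centre.
\begin{enumerate}
\item If $A$ is primitive, then $A$ is simple, artinian and absolutely flat. Its centre is simple, and $A$ is finite over it.
\item If $A$ is artinian, then it is semisimple if and only if it is a product of simple algebras, if and only if it is absolutely flat.
\end{enumerate}}

\medskip

Our second result shows that, in the symmetric case, the hypothesis on $\cC$ cannot be weakened. The following will be proved as Theorem~\ref{thm:converse}.

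\medskip

{\bf Theorem B:} {\em The following conditions are equivalent on a pretannakian category $\cC$ over a field $\bk$:
\begin{enumerate}
\item $\cC$ is of moderate growth;
\item every primitive ind-algebra with a polynomial identity is simple, artinian and absolutely flat;
\item every primitive commutative ind-algebra is simple and artinian;
\item $\cC$ has the Nakayama property.
\end{enumerate}
If $\bk$ is algebraically closed of characteristic zero, they are also equivalent to each of:
\begin{enumerate}
\item[(5)] every simple commutative ind-algebra is artinian;
\item[(6)] every simple commutative ind-algebra is absolutely flat.
\end{enumerate}}

\medskip

For such $\bk$, this answers both parts of \cite[Question~3.27]{CS}. A failure of (6) in Deligne's category $(\Rep GL)_t$ was found in \cite[Proposition~4.6]{CS}. We do not know whether (5) or (6) implies (1) in positive characteristic.

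Some hypothesis on $A$ is needed in Theorem~A too. The two main questions raised in \cite[\S1]{CS} have a negative answer for general ind-algebras, even in a semisimple tannakian category. The following will be proved as Theorem~\ref{thm:sl2}.

\medskip

{\bf Theorem C:} {\em The category $\Rep SL_2$ over $\mC$ has a semisimple ind-algebra that is not a product of simple algebras, and an artinian simple ind-algebra that is not absolutely flat.}

\medskip

In Section~\ref{sec:bimod} we derive from moderate growth a version of Cramer's rule, for bimodules over an arbitrary ind-algebra. The idea of obtaining rigidity from the linear dependence of braids forced by moderate growth is due to Etingof and Penneys \cite{EP}. Section~\ref{sec:examples} contains the counterexamples. In Section~\ref{sec:prim} we apply Cramer's rule to the algebra of two-sided multiplication operators, whose use for polynomial identities is classical, see for instance \cite{Ma}. Section~\ref{sec:converse} proves the converse, building on ideas of Amitsur \cite{Am}, Regev \cite{Re} and Deligne \cite{D}.

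\section{Preliminaries}

Throughout, $\bk$ denotes a field. We follow the terminology of \cite{CS}, except that all our tensor categories are artinian.

\subsection{Tensor categories}

A {\bf tensor category} is an essentially small $\bk$-linear abelian rigid monoidal category with bilinear tensor product and $\End(\unit)=\bk$, in which every object $X$ has finite length $\ell(X)$. We suppress associators. The left dual $X^\ast$ comes with $\ev:X^\ast\otimes X\to\unit$ and $\co:\unit\to X\otimes X^\ast$, and ${}^\ast X$ is the right dual. The category has {\bf moderate growth} if
\[\gd(X):=\lim_{n\to\infty}\ell(X^{\otimes n})^{1/n}\]
is finite for all $X$. A symmetric tensor category is called {\bf pretannakian}.

From now on $\cC$ is a tensor category with braiding $\sigma$. The inverse braiding is $\bar\sigma_{X,Y}=\sigma_{Y,X}^{-1}$, and a bar will indicate that a construction is performed with $\bar\sigma$. We call the objects of $\cC\subset\Ind\cC$ {\bf compact}. Every ind-object is the directed union of its compact subobjects. Hence, under an epimorphism, every compact subobject of the target is the image of a compact subobject of the source.

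\subsection{Algebras and modules}

An {\bf ind-algebra} is an algebra $(A,m,\eta)$ in $\Ind\cC$. Modules are taken in $\Ind\cC$, and ideals are two-sided unless stated otherwise. For subobjects $V\subset A$ and $W\subset M$, with $M$ a left module, $VW$ is the image of $V\otimes W\to M$. The annihilator $\Ann_A(W)$ is the largest $V$ with $VW=0$. A left module is finitely generated if it is a quotient of $A\otimes X$ with $X$ compact. Every non-zero such module has a simple quotient. The internal Hom is defined by
\[\Hom(X,\uHom_A(M,L))\cong\Hom_A(M\otimes X,L).\]

We call $A$ {\bf artinian} if, for all $X\in\cC$, the left module $A\otimes X$ and the right module $X\otimes A$ have finite length. It is {\bf semisimple} if moreover the annihilators of the simple left modules have zero intersection. It is {\bf absolutely flat} if $\Tor_1^A=0$, that is, if $\otimes_A$ is exact. It is {\bf primitive} if some simple left module has zero annihilator, and {\bf prime} if $A\neq0$ and products of non-zero ideals are non-zero. As usual, simple algebras are primitive and primitive algebras are prime.

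The {\bf centre} $Z=Z(A)$ is the largest subobject of $A$ for which $m\circ\sigma=m$ on $A\otimes Z$. It is a commutative subalgebra, and $VW=WV$ for all $V\subset A$ and $W\subset Z$. We say that $A$ is {\bf finite over its centre} if $A=YZ$ for a compact $Y\subset A$. This property passes to quotients, and it holds if $A$ is commutative or compact.

Following \cite[\S6.1]{C1}, we say that $\cC$ has the {\bf Nakayama property} if $IM=M$ implies $I+\Ann_A(M)=A$, for every commutative ind-algebra $A$, ideal $I$ and finitely generated module $M$.

\begin{lemma}\label{lem:regular}
Let $A$ be absolutely flat and consider the matrix algebra $B=X\otimes A\otimes X^\ast$, for $X\in\cC$. Then every $z:\unit\to B$ factors through $zBz$.
\end{lemma}
\begin{proof}
We have $B=M\otimes_AL$ for $M=X\otimes A$ and $L=A\otimes X^\ast$. By exactness of $\otimes_A$, the intersection of $zM\otimes_AL$ and $M\otimes_ALz$ in $B$ is $zM\otimes_ALz$. Thus $zB\cap Bz=zBz$.
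\end{proof}

\subsection{Induced bimodules}\label{sec:induced}

We abbreviate $\otimes_A$ to $\odot$. For $X\in\Ind\cC$, let $\Phi X=\Phi_AX$ be the left module $A\otimes X$, made into a bimodule by the right action $(m\otimes X)\circ(A\otimes\sigma_{A,X}^{-1})$. This construction is known as $\alpha$-induction, see \cite{Os}. The following properties are direct consequences of the hexagon axioms.

The functor $\Phi$ is exact and monoidal, and faithful if $A\ne0$. We have $M\odot\Phi X\cong M\otimes X$ and $\Phi X\odot M\cong X\otimes M$, so $\Phi X$ is flat on both sides. For a bimodule $M$, the braiding $\sigma_{M,X}$ defines an isomorphism of bimodules
\[\theta_{M,X}:M\odot\Phi X\xrightarrow{\sim}\Phi X\odot M,\]
natural in $M$ and $X$, with $\theta_{\Phi Y,X}=\Phi(\sigma_{Y,X})$. For an ideal $I$ we have $I\cdot\Phi X=I\otimes X=\Phi X\cdot I$. Bimodule morphisms $\Phi X\to A$ correspond to morphisms $X\to Z(A)$.

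Reversing the tensor product of $\cC$, with braiding $\sigma^{-1}_{X,Y}$, exchanges left and right and preserves $\Phi$ up to isomorphism. Every statement about the bimodules $\Phi X$ therefore has a mirror version.

\subsection{Polynomial identities}

Let $\cC$ be symmetric. A multilinear polynomial $\sum_{w\in S_n}a_wx_{w(1)}\cdots x_{w(n)}$ over $\bk$ defines a morphism $A^{\otimes n}\to A$. Let $c_n(A)$ be the dimension of the space of these morphisms. We say that $A$ {\bf satisfies a polynomial identity} of degree $d$ if $c_d(A)<d!$. This property also passes to quotients. In this case
\begin{equation}\label{eq:regev}
c_n(A)\le d^{2n}\qquad\text{for all $n$.}
\end{equation}
Indeed, for ordinary algebras this is Regev's theorem, see \cite{Re} and \cite[Theorem~4.2.4]{GZ}. We apply it to the universal $\bk$-algebra on countably many generators satisfying the given identity $f$. The multilinear identities of that algebra are spanned by the polynomials $u_0f(u_1,\dots,u_d)u_{d+1}$, for multilinear monomials $u_i$ in disjoint variables, and these all vanish on $A$.

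\section{Bimodules in tensor categories of moderate growth}\label{sec:bimod}

In this section $\cC$ is braided of moderate growth, and $A$ is any non-zero ind-algebra.

\subsection{Cramer's rule}

Fix $0\ne X\in\cC$ and an integer $n>\gd(X\otimes X^\ast)$. For $1\le i\le n$, consider the braid
\[\beta_i=X^{\otimes i-1}\otimes\sigma_{X,X^{\otimes n-i}}\;\in\;\End(X^{\otimes n}),\]
which moves the $i$th factor to the end.

\begin{lemma}\label{lem:relation}
There exist $W\in\cC$ and $t_1,\dots,t_n:X^{\otimes n-1}\to W$, not all zero, with $\sum_i(t_i\otimes X)\circ\beta_i=0$.
\end{lemma}
\begin{proof}
Put $D=X\otimes{}^\ast X\cong X\otimes X^\ast$. By adjunction, the $\beta_i$ define a morphism
\[\tau:X^{\otimes n-1}\otimes D\to(X^{\otimes n-1})^{\oplus n}.\]
If $\tau$ is an epimorphism, then by iteration $(X^{\otimes n-1})^{\oplus n^r}$ is a quotient of $X^{\otimes n-1}\otimes D^{\otimes r}$. Hence $\ell(D^{\otimes n-1+r})\ge n^r$ for all $r$, contradicting $n>\gd(D)$. So we can take for $(t_i)$ the cokernel of $\tau$.
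\end{proof}

Put $F=\Phi X$ and $\rho_i=\Phi((t_i\otimes X)\beta_i):F^{\odot n}\to\Phi W\odot F$, so that $\sum_i\rho_i=0$. For sub-bimodules $U_i\subset F$, `restriction to $U_1\odot\cdots\odot U_r$' will mean composition with the canonical morphism to $F^{\odot r}$, which need not be a monomorphism. Let $U$ be such a product with $i-1$ factors and $\iota:K\hookrightarrow F$ a sub-bimodule. By naturality of $\theta$, under the isomorphism $U\odot K\odot F^{\odot n-i}\cong U\odot F^{\odot n-i}\odot K$ we have
\begin{equation}\label{eq:rho}
\rho_i|_{U\odot K\odot F^{\odot n-i}}\;=\;\Phi(t_i)|_{U\odot F^{\odot n-i}}\odot\iota.
\end{equation}

\begin{prop}\label{prop:cramer}
Let $K_1,\dots,K_n$ be sub-bimodules of $F$. There exist $j\le n$, a bimodule $P$ and bimodule morphisms
\[0\ne t:P\to A,\qquad s:P\odot F\to\sum_{i<j}K_i\subset F,\]
such that $s$ and $t\odot F$ have the same restriction to $P\odot K_j$.
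\end{prop}
\begin{proof}
Consider words $\omega=(\omega_1,\dots,\omega_{j-1},1)$ with $1\le j\le n$ and $\omega_i\in\{0,2\}$. None is an initial segment of another, and we order them lexicographically. Put $U_\omega=U_1\odot\cdots\odot U_{j-1}$, where $U_i=K_i$ if $\omega_i=0$ and $U_i=F$ if $\omega_i=2$. Call $\omega$ active if $\Phi(t_j)$ does not vanish on $U_\omega\odot F^{\odot n-j}$. As some $t_j$ is non-zero, some word $(2,\dots,2,1)$ is active. Let $\omega$ be the least active word and $j$ its length. We examine $\rho_i$ for $i\ne j$.
\begin{enumerate}
\item If $i<j$ and $\omega_i=0$, then $\rho_i$ maps $U_\omega\odot F^{\odot n-j+1}$ into $\Phi W\odot K_i$, by \eqref{eq:rho}.
\item If $i<j$ and $\omega_i=2$, then $(\omega_1,\dots,\omega_{i-1},1)<\omega$ is not active. By \eqref{eq:rho}, $\rho_i$ vanishes on $U_\omega\odot F^{\odot n-j+1}$.
\item If $i>j$, then the word $(\omega_1,\dots,\omega_{j-1},0,2,\dots,2,1)<\omega$ of length $i$ is not active. By \eqref{eq:rho}, $\rho_i$ vanishes on $U_\omega\odot K_j\odot F^{\odot n-j}$.
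\end{enumerate}
Put $P_0=U_\omega\odot F^{\odot n-j}$ and let $t_0:P_0\to\Phi W$ be the restriction of $\Phi(t_j)$, which is non-zero. Let $s_0$ be the composite
\[P_0\odot F\xrightarrow{\;\theta^{-1}\;}U_\omega\odot F\odot F^{\odot n-j}\xrightarrow{\;-\sum_{i<j}\rho_i\;}\Phi W\odot F.\]
By (1) and (2), it takes values in $\Phi W\odot\sum_{i<j}K_i$. By (3), \eqref{eq:rho} and $\sum_i\rho_i=0$, it agrees with $t_0\odot F$ on $P_0\odot K_j$. Now take $P=\Phi(W^\ast)\odot P_0$, and let $t,s$ be adjoint to $t_0,s_0$.
\end{proof}

\begin{cor}\label{cor:split}
Let $M$ be a quotient bimodule of $F$ and $L\subset M$ a sub-bimodule. There exist bimodule morphisms $0\ne t:P\to A$ and $s:P\odot M\to L$ such that $s$ restricts to $t\odot L$ on $P\odot L$. Consequently, for every left module $S$, the non-zero ideal $t(P)$ annihilates the kernel of $L\odot S\to M\odot S$.
\end{cor}
\begin{proof}
Write $M=F/K_0$ and $L=K/K_0$, and apply Proposition~\ref{prop:cramer} with $K_1=\dots=K_n=K$. The resulting $s$ maps $P\odot K_0$ into $K_0$, so it descends to $P\odot M\to L$. For the last claim, note that $t\odot L\odot S$ factors through $P\odot L\odot S\to P\odot M\odot S$.
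\end{proof}

\begin{cor}\label{cor:sides}
Assume that $A$ is prime. For every sub-bimodule $K\subset F$ and ideal $I\ne0$, there is an ideal $J\ne0$ with $JK\subset KI$.
\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:split} to $KI\subset F$, and let $H\subset F$ be the image of $P\odot K$ under $t\odot F-s$. Then $HI=0$, so the ideal $\ev(F^\ast\odot H)$ is annihilated by $I$ on the right. It is thus zero, and by adjunction $H=0$. Hence $t(P)K\subset KI$.
\end{proof}

\begin{prop}\label{prop:nakayama}
Let $M$ be a quotient bimodule of $F$ and $I$ an ideal with $IM=M$. Then there is an ideal $J$ with $JM=0$ and $I+J=A$.
\end{prop}
\begin{proof}
Write $M=F/K$, so that $K+IF=F$. Let $j$ be maximal with $t_j\ne0$. The adjoint $u:W^\ast\otimes X^{\otimes n-1}\to\unit$ of $t_j$ is an epimorphism, since $\unit$ is simple. Let $J$ be the image under $\Phi(u)$ of
\[\Phi(W^\ast)\odot K^{\odot j-1}\odot F^{\odot n-j}.\]
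If we replace one or more factors $K$ by $IF$, the image lies in $I$. Hence $I+J=A$. By \eqref{eq:rho}, each $\rho_i$ with $i<j$ maps $K^{\odot j-1}\odot F^{\odot n-j+1}$ into $\Phi W\odot K$. So does $\rho_j=-\sum_{i<j}\rho_i$. By \eqref{eq:rho} again, this gives $JF\subset K$.
\end{proof}

\subsection{Simple algebras}

Let $\cD_A$ be the abelian category of bimodules that are subquotients of some $\Phi X$ with $X\in\cC$.

\begin{thm}\label{thm:bimod}
Let $A$ be a simple ind-algebra.
\begin{enumerate}
\item For $X\in\cC$, the bimodule $\Phi X$ has length at most $\gd(X\otimes X^\ast)$.
\item Every object of $\cD_A$ is flat as a left and as a right module.
\item The category $\cD_A$ is closed under $\odot$ and rigid.
\end{enumerate}
\end{thm}
\begin{proof}
Since $A$ is simple, the morphisms $t:P\to A$ above are epimorphisms. For a chain $0=K_0\subset K_1\subset\dots\subset K_n\subset F$, Proposition~\ref{prop:cramer} thus gives $K_j\subset K_{j-1}$ for some $j$. This proves (1).

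By Corollary~\ref{cor:split}, $K\odot S\to F\odot S$ is a monomorphism for every sub-bimodule $K\subset F$ and left module $S$. So $F/K$ is flat as a right module. For $K_0\subset K$, the same follows for $K/K_0$, the kernel of $F/K_0\to F/K$. Together with the mirror version this proves (2). It follows that $\cD_A$ is closed under $\odot$, and that $\odot$ is exact on it.

Next we construct a left dual of $K\subset F$. Let $K^\perp\subset F^\ast$ be the largest sub-bimodule for which $\ev$ vanishes on $K^\perp\odot K$. With $s,t$ as in Corollary~\ref{cor:split}, the morphism $t\odot F-s$ vanishes on $P\odot K$. Its adjoint $P\to F\odot F^\ast$ therefore takes values in $F\odot K^\perp$. The adjoint of $s$ takes values in $K\odot F^\ast$, and that of $t\odot F$ is $\co\circ t$. As $t$ is an epimorphism, $\co$ takes values in $K\odot F^\ast+F\odot K^\perp$. Thus $\co$ and $\ev$ induce morphisms
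\[A\to K\odot(F^\ast/K^\perp),\qquad (F^\ast/K^\perp)\odot K\to A,\]
which inherit the zigzag identities. When the tensor product is exact, the cokernel of a morphism between objects with left duals has as left dual the kernel of the dual morphism. So all objects of $\cD_A$ have left duals in $\cD_A$. The mirror argument gives right duals.
\end{proof}

We will need the following consequence, to be applied to centres.

\begin{cor}\label{cor:comm}
The category $\cC$ has the Nakayama property, and every simple commutative ind-algebra is artinian.
\end{cor}
\begin{proof}
If $A$ is commutative, the right action on $\Phi X$ is the left action composed with $\sigma_{A,\Phi X}^{-1}$. So left submodules, right submodules and sub-bimodules of $\Phi X$ coincide. Now apply Proposition~\ref{prop:nakayama} and Theorem~\ref{thm:bimod}(1).
\end{proof}

\section{Counterexamples}\label{sec:examples}

Theorem~\ref{thm:bimod} holds for all simple ind-algebras. In this section we show that its flatness statement does not extend to one-sided modules, even for artinian algebras.

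Let $\bk=\mC$, $G=SL_2$ and $\mathfrak g=\mathfrak{sl}_2$, with standard basis $e,h,f$. The Casimir element $\Omega=h^2+2h+4fe$ acts by $n(n+2)$ on the simple module $L(n)$ of dimension $n+1$. With the adjoint action,
\[A_c=U(\mathfrak g)/(\Omega-c),\qquad c\in\mC,\]
is an ind-algebra in $\Rep G$. Recall, see \cite{Ko}, that $A_c\cong\bigoplus_{n\ge0}L(2n)$ as a representation. Its associated graded algebra for the PBW filtration is the coordinate ring of the nilpotent cone $\mathcal N$, so $A_c$ is a domain.

\begin{thm}\label{thm:sl2}
As ind-algebras in $\Rep G$,
\begin{enumerate}
\item $A_0$ is semisimple, but not a product of simple algebras;
\item $A_{-1}$ is simple and artinian, but not absolutely flat.
\end{enumerate}
\end{thm}

The modules here are Harish-Chandra bimodules, and the ingredients of the proof are classical, see \cite{BG,St}.

\begin{proof}
Take a finite chain of submodules from $0$ to $M=A_c\otimes X$, for $X\in\Rep G$. With the filtration induced by the PBW filtration, each layer gives an equivariant coherent sheaf on $\mathcal N$. The generic ranks of these sheaves add up to $\dim X$. Since $\mathcal N\setminus\{0\}$ is a single orbit, a layer of rank zero is finite dimensional. So at most $\dim X$ layers are infinite dimensional.

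The algebra $A_{-1}$ has no non-zero finite dimensional modules. Hence $A_{-1}\otimes X$ has length at most $\dim X$, and in particular $A_{-1}$ is simple.

Let $c=0$, and write $\delta$ for the derivative of the $G$-action on $M$. The operators $\delta(x)-x$, for $x\in\mathfrak g$, define a $\mathfrak g$-action that commutes with $A_0$ and preserves all submodules. Its Casimir operator lies in the finite dimensional algebra $\End_{A_0}(M)=\Hom_G(X,M)$, so it satisfies a non-zero polynomial. On a finite dimensional layer $\mathfrak g\subset A_0$ acts by zero, so there this operator is $\delta(\Omega)$. Thus such layers involve only a fixed finite set of representations $L(n)$. Each of these has finite multiplicity in $M$, so $M$ has finite length.

The anti-automorphism $x\mapsto-x$ gives the same statements for right modules, so $A_0$ and $A_{-1}$ are artinian. As $A_0$ is a domain, it is semisimple by \cite[Lemma~3.11]{CS} and it is not a non-trivial product. It has the augmentation ideal, so it is not simple. This proves (1).

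For (2), consider the $G$-invariant element
\[z=1+h\otimes h+2e\otimes f+2f\otimes e=\begin{pmatrix}1+h&2f\\2e&1-h\end{pmatrix}\]
of $B=A_{-1}\otimes\End_{\mC}(L(1))$. Multiplying out gives $z^2=\Omega+1=0$. Since $\End_{\mC}(L(1))\cong L(0)\oplus L(2)$, the space $B^G$ is two-dimensional, with basis $1,z$. If $A_{-1}$ were absolutely flat, Lemma~\ref{lem:regular} would give $z\in(zBz)^G=zB^Gz=0$, a contradiction.
\end{proof}

\section{Primitive ind-algebras}\label{sec:prim}

In this section $\cC$ is braided of moderate growth.

\subsection{Overview}

We consider ind-algebras $A$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $A$ is finite over its centre;
\item[(b)] $\cC$ is symmetric and $A$ satisfies a polynomial identity.
\end{enumerate}

\begin{thm}\label{thm:main}
A primitive ind-algebra satisfying {\rm(a)} or {\rm(b)} is simple, artinian and absolutely flat. Its centre is simple, and it is finite over its centre.
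\end{thm}

\begin{thm}\label{thm:equiv}
For an artinian ind-algebra $A$ satisfying {\rm(a)} or {\rm(b)}, the following are equivalent:
\begin{enumerate}
\item $A$ is absolutely flat;
\item $\uHom_A(M,-)$ is exact for every finitely presented left module $M$;
\item $A$ is a finite product of simple algebras;
\item $A$ is semisimple;
\item $A$ has no non-zero nilpotent ideals.
\end{enumerate}
\end{thm}

\begin{remark}
If $\cC$ is symmetric, then (a) implies (b). Indeed, let $A=YZ(A)$. For large $n$ we have $\dim\End(Y^{\otimes n})\le\ell((Y\otimes Y^\ast)^{\otimes n})<n!$. So some non-zero multilinear polynomial vanishes on $Y^{\otimes n}$, and hence on $A^{\otimes n}$. By Theorem~\ref{thm:main}, (a) and (b) are then equivalent for primitive algebras.
\end{remark}

\subsection{The multiplication algebra}

Let $A'$ be the opposite algebra $(A,m\circ\sigma)$. For $V\subset A$, we write $V'$ for the same subobject of $A'$. The algebras $A$ and $A'$ have the same ideals. Let $E=A\otimes A'$ be the algebra with multiplication defined using $\sigma_{A',A}$, so that $VW'=W'V$ in $E$ for all $V,W\subset A$. We identify $A$-bimodules $M$ with left $E$-modules, by letting $A'$ act via the right action composed with $\sigma_{A,M}$. Then $M\odot\Phi X$ is $M\otimes X$, with $E$ acting on the first factor.

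The {\bf multiplication algebra} of $A$ is
\[N=E/\Ann_E(A).\]
Acting on the unit of $A$ shows that $A$ and $A'$ embed in $N$, and we have $N=AA'=A'A$. We need two $A$-bimodule structures on $N$. The symbol $N$ will refer to the one given by the left $E$-action. We write $N^{\mathrm{in}}$ for the one given by left and right multiplication with the subalgebra $A\subset N$. By definition of $E$, the sub-bimodule $AV'\subset N^{\mathrm{in}}$ is a quotient of $\bar\Phi V$, for every $V\subset A$.

For a compact $Y\subset A$, the action on $Y$ defines an $E$-linear morphism $E\to A\otimes Y^\ast=\Phi(Y^\ast)$, with kernel the left ideal $\Ann_E(Y)$.

\begin{definition}
A compact $Y\subset A$ is {\bf separating} if $\Ann_E(Y)=\Ann_E(A)$. In that case $N$ is a sub-bimodule of $\Phi(Y^\ast)$.
\end{definition}

\begin{lemma}\label{lem:centre}
Assume that $A$ is primitive and $A=YZ$, with $Y$ compact and $Z=Z(A)$. Then $Y$ is separating, $Z$ is simple and $A$ is artinian. Moreover, $N=A'V$ for some compact $V\subset A$.
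\end{lemma}
\begin{proof}
Multiplication $A\otimes Z\to A$ is $E$-linear, so $\Ann_E(Y)$ annihilates $YZ=A$.

Let $S$ be a simple left $A$-module with zero annihilator. It is finitely generated over $A$, and hence over $Z$. For an ideal $I\ne0$ of $Z$, the subobject $IS$ is a non-zero $A$-submodule, so $IS=S$. By the Nakayama property, $I=Z$. So $Z$ is simple, and artinian by Corollary~\ref{cor:comm}. Since $A\otimes X$ and $X\otimes A$ are finitely generated over $Z$ for compact $X$, also $A$ is artinian.

Finally, $N\subset\Phi(Y^\ast)$ now has finite length as an $A'$-module, and it is the directed union of the submodules $A'V$ with $V$ compact.
\end{proof}

The next proof uses identities of Capelli type, as in \cite{AR}.

\begin{lemma}\label{lem:PI}
If $A$ is prime and satisfies {\rm(b)}, then it has a separating subobject. Moreover, $J'N\subset A'V$ for some ideal $J\ne0$ and compact $V\subset A$.
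\end{lemma}
\begin{proof}
By \eqref{eq:regev}, we have $c_{2n-1}(A)<n!$ for large $n$. So $A$ satisfies a non-zero identity
\begin{equation}\label{eq:sparse}
\sum_{w\in S_n}a_w\,x_{w(1)}y_1x_{w(2)}y_2\cdots y_{n-1}x_{w(n)}=0.
\end{equation}
Choose one with $n$ minimal, so that $n\ge2$. After renumbering the $x_i$, we can assume $a_{\mathrm{id}}\ne0$.

Suppose there is no separating subobject. Then we can choose compact subobjects $0=Y_0\subset Y_1\subset\dots\subset Y_n$ of $A$ such that $B_i=\Ann_E(Y_{i-1})$ does not annihilate $Y_i$. Each $I_i=B_i\cdot Y_i$ is a non-zero $E$-submodule of $A$, that is, a non-zero ideal. Let $\mu_w:E^{\otimes n}\otimes A^{\otimes n}\to A$ be the morphism given by the multilinear expression
\[(\varphi_1\cdot x_{w(1)})(\varphi_2\cdot x_{w(2)})\cdots(\varphi_n\cdot x_{w(n)}).\]
As $E$ acts by left and right multiplications, \eqref{eq:sparse} implies $\sum_wa_w\mu_w=0$. Restrict this to $\bigotimes_iB_i\otimes\bigotimes_iY_i$. If $w\ne\mathrm{id}$, then $w(i)<i$ for some $i$, so $\mu_w$ vanishes there. We obtain $I_1\cdots I_n=0$, which is impossible as $A$ is prime.

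Now write \eqref{eq:sparse} as $\sum_ix_iy_1g_i=0$, where $g_i$ involves neither $x_i$ nor $y_1$. The polynomial $g_1$ is non-zero and of the same shape with $n-1$ in place of $n$, so it does not vanish on $A$. Choose a compact $V\subset A$ such that the image $W$ of $g_1:V^{\otimes 2n-3}\to A$ is non-zero. Let $x_1$ and $y_1$ range over $A$, and all other variables over $V$. Read as an identity between operators acting on $y_1$, our equation shows that $AW'\subset VA'$ in $N$. For the ideal $J=AWA$ we then find
\[J'N=A'(AW')A'\subset A'VA'=A'V.\qedhere\]
\end{proof}

\subsection{Simplicity}

\begin{prop}\label{prop:simple}
Let $A$ be a primitive ind-algebra with a separating subobject. Assume that $J'N\subset A'V$ for some ideal $J\ne0$ and compact $V\subset A$. Then $A$ is simple.
\end{prop}
\begin{proof}
Let $S$ be a simple left module with zero annihilator, so that $IS=S$ for every ideal $I\ne0$. We will apply Proposition~\ref{prop:nakayama}, for the algebra $A'$, to the left $N$-module $T=N^{\mathrm{in}}\odot S$.

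\emph{Step 1: $T\ne0$.} The bimodule $N^{\mathrm{in}}$ is the directed union of the $AW'$, for compact $W\subset A$ containing the unit. By Corollary~\ref{cor:split} for $\bar\sigma$, the kernel of $S=A\odot S\to AW'\odot S$ is annihilated by a non-zero ideal. It is therefore not $S$, so it is zero. Passing to the direct limit, $S$ embeds in $T$.

\emph{Step 2: $I'T=T$ for every ideal $I\ne0$.} Corollary~\ref{cor:sides} applies to $N\subset\Phi(Y^\ast)$, for $Y$ separating. It gives an ideal $H\ne0$ with $HN\subset I'N$, where the products are taken in the algebra $N$. Since $NH=A'H=HN$ and $S=HS$, we get
\[T=NS=NHS\subset I'NS=I'T.\]

\emph{Step 3: $T$ is a quotient of $\Phi_{A'}X$ for a compact $X$.} Let $A'$ act on the right on $N\otimes S$, by $\sigma_{A',S}^{-1}$ followed by multiplication in $N$. This action descends to $T$, because the multiplication $A'\otimes A\to N$ is the multiplication $A\otimes A'\to N$ composed with $\sigma_{A',A}$. So $T$ is an $A'$-bimodule, and $A'\otimes X\to T$ is a bimodule morphism from $\Phi_{A'}X$ for every $X\subset S$. Take a non-zero compact $X_0\subset S$. Then $T=NX_0$, so by Step~2
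\[T=J'NX_0\subset A'VX_0.\]
We can thus take $X=VX_0$.

Now let $I\ne0$ be an ideal. By Steps 2 and 3 and Proposition~\ref{prop:nakayama}, there is an ideal $H$ with $H'T=0$ and $I+H=A$. By Steps 1 and 2 we have $H=0$, so $I=A$.
\end{proof}

\subsection{Finiteness over the centre}

\begin{prop}\label{prop:finite}
Let $A$ be a simple ind-algebra with a separating subobject $Y$, and put $Z=Z(A)$.
\begin{enumerate}
\item We have $A=YZ$.
\item For every monomorphism $\iota:A\to U$ in $\cD_A$, there exist a monomorphism $u:\unit\to V$ in $\cC$ and a bimodule morphism $r:U\to\Phi V$ with $r\circ\iota=\Phi(u)$.
\end{enumerate}
\end{prop}
\begin{proof}
We work in the rigid category $\cD_A$ of Theorem~\ref{thm:bimod}, and write $\uHom=\uHom_E$. The functor $\Psi=\uHom(A,-)$ satisfies $\Psi(A)=Z$ and $\Psi(U\otimes X)\cong\Psi(U)\otimes X$ for $X\in\cC$.

Let $\cP$ be the class of $W\in\cD_A$ for which $\uHom(W,-)$ is exact on $\cD_A$. It contains $N$. Indeed, $N\in\cD_A$ as $Y$ is separating, and every $U\in\cD_A$ is annihilated by $\Ann_E(A)$, so that $\uHom(N,U)=U$. For $L,W,U\in\cD_A$ we have natural isomorphisms
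\[\uHom(L\odot W,U)\cong\uHom(W,{}^\ast L\odot U),\qquad \uHom(W\odot L,U)\cong\uHom(W,U\odot L^\ast),\]
where the second uses $\theta_{L,-}$. So $\cP$ is closed under direct summands and under tensor products with arbitrary objects on either side. Since $W^\ast$ is a summand of $W^\ast\odot W\odot W^\ast$, and likewise for ${}^\ast W$, it is also closed under duals.

Call an epimorphism $p:U\to W$ \emph{weakly split} if there are an epimorphism $e:X\to\unit$ in $\cC$ and a bimodule morphism $g:W\otimes X\to U$ with $p\circ g=W\otimes e$. This is the case if $\uHom(W,p)$ is an epimorphism, so in particular if $W\in\cP$. If $p$ is weakly split, then $\Psi(p)$ is an epimorphism, since $\Psi(W)\otimes e$ is one.

The right dual of the inclusion $N\subset\Phi(Y^\ast)$ is an epimorphism onto ${}^\ast N\in\cP$. Applying $\Psi$ to it, we find that restriction
\[Y\otimes Z\cong\uHom(\Phi(Y^\ast),A)\;\to\;\uHom(N,A)\cong A\]
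is an epimorphism. This morphism is multiplication, because the unit of $N$ is mapped to $\co:\unit\to Y\otimes Y^\ast\subset A\otimes Y^\ast$. This proves (1). By Lemma~\ref{lem:centre}, $Z$ is simple.

For (2), we first show that every object of $\cD_A$ is a quotient of some $\Phi X$ with $X\in\cC$. Write $W\in\cP$ as a quotient of $K\subset\Phi X_1$. A weak splitting $W\otimes X\to K$ is adjoint to a monomorphism $W\to K\otimes X^\ast\subset\Phi(X_1\otimes X^\ast)$. By duality, every object of $\cP$ is then also a quotient of some $\Phi X$. An arbitrary $L\in\cD_A$ is a quotient of $L\odot N^\ast\odot N\in\cP$, so the claim follows.

Now choose an epimorphism $\Phi X\to U^\ast$, and let $q:\Phi X\to A$ be its composite with $\iota^\ast$. The image of $\Psi(q):Z\otimes X\to Z$ is a non-zero ideal, so it is $Z$. Thus $q$ is weakly split, and hence so is $\iota^\ast$. This means that $\iota^\ast\circ g=\Phi(e)$ for some $g$ and some epimorphism $e$ onto $\unit$. Take $r={}^\ast g$ and $u={}^\ast e$.
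\end{proof}

\subsection{Absolute flatness}

\begin{prop}\label{prop:flat}
A simple ind-algebra $A$ that is finite over its centre is absolutely flat.
\end{prop}
\begin{proof}
Write $A=YZ$. By Lemma~\ref{lem:centre}, $Y$ is separating and $A$ is artinian. We use the multiplication algebra $\bar N$ for the inverse braiding, and in this proof primes refer to the opposite algebra $(A,m\circ\bar\sigma)$. By definition of the centre, $m\circ\bar\sigma=m$ on $Z\otimes A$, so that $Z'=Z$ in $\bar N$. Hence
\[\bar N=AZ'Y'=AY'.\]
Thus $\bar N^{\mathrm{in}}$ is a quotient of $\Phi Y$, and belongs to $\cD_A$. In particular $\bar N$ has finite length as a left $A$-module. The left ideals $\Ann_{\bar N}(Y_1)$, for compact $Y_1\subset A$, form a downward directed family with zero intersection, so one of them is zero. This $Y_1$ is separating for $\bar\sigma$.

Let $M$ be a quotient of the left module $A\otimes X$, with $X\in\cC$. The left $\bar E$-module $\bar N^{\mathrm{in}}\odot M$ is a quotient of $\bar N\otimes X\subset\bar\Phi(Y_1^\ast\otimes X)$. By Theorem~\ref{thm:bimod}(2) for $\bar\sigma$, it is flat as a left $A$-module.

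Proposition~\ref{prop:finite}(2), applied to $A\subset\bar N^{\mathrm{in}}$, gives morphisms of left $A$-modules
\[M\to\bar N^{\mathrm{in}}\odot M\to\Phi V\odot M\cong M\otimes V\]
with composite $M\otimes u$, for a monomorphism $u:\unit\to V$. For a right module $L$, the monomorphism $\Tor_1^A(L,M)\otimes u$ therefore factors through $\Tor_1^A(L,\bar N^{\mathrm{in}}\odot M)=0$. So $M$ is flat. Every left module is a directed union of such modules.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:equiv}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses of Proposition~\ref{prop:simple} hold, by Lemma~\ref{lem:centre} with $J=A$ in case (a), and by Lemma~\ref{lem:PI} in case (b). So $A$ is simple, and it is finite over its centre by Proposition~\ref{prop:finite}(1). The remaining claims follow from Lemma~\ref{lem:centre} and Proposition~\ref{prop:flat}.
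\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(1)$\Rightarrow$(2). A presentation $A\otimes X_1\to A\otimes X_0$ of $M$ is dual to a morphism of right modules $g:{}^\ast X_0\otimes A\to{}^\ast X_1\otimes A$. For a left module $L$, flatness gives $\uHom_A(M,L)\cong\ker(g\odot L)\cong\ker(g)\odot L$, which is exact in $L$.

(2)$\Rightarrow$(5). Let $I$ be an ideal with $I^2=0$. The object $H=\uHom_A(A/I,A)$ is the largest subobject of $A$ with $IH=0$. By (2) it maps onto $\uHom_A(A/I,A/I)=A/I$. Hence $I=I(H+I)=0$.

(5)$\Rightarrow$(4). The intersection of the annihilators of the simple modules is nilpotent, since $A$ has finite length as a left module.

(4)$\Rightarrow$(3). By finite length, $0$ is an intersection of finitely many annihilators of simple modules. These are maximal ideals by Theorem~\ref{thm:main}, and the Chinese remainder theorem \cite[Lemma~2.2]{CS} applies.

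(3)$\Rightarrow$(1). Apply Theorem~\ref{thm:main} to each factor.
\end{proof}

\section{Characterisations of moderate growth}\label{sec:converse}

In this section $\cC$ is an arbitrary pretannakian category over $\bk$.

\begin{thm}\label{thm:converse}
Conditions {\rm(1)--(4)} in Theorem~B are equivalent. If $\bk$ is algebraically closed of characteristic zero, then they are equivalent to {\rm(5)} and to {\rm(6)}.
\end{thm}

By Theorem~\ref{thm:main} and Corollary~\ref{cor:comm}, condition (1) implies all the others, and clearly (2) implies (3). It remains to deduce (1) from each of (3)--(6).

\subsection{Generic matrices}

Fix $0\ne X\in\cC$ and consider the algebra $\sM=X\otimes X^\ast$. For a commutative ind-algebra $R$, we have the $\bk$-algebra
\[\sM(R)=\End_R(R\otimes X)\cong\Hom(\unit,R\otimes\sM).\]
Monomorphisms $R\to R'$ induce injections $\sM(R)\to\sM(R')$. The functor $R\mapsto\sM(R)^d$ is represented by the graded algebra $R_d=\Sym((\sM^\ast)^{\oplus d})$, with universal elements $x_1,\dots,x_d\in\sM(R_d)$ of degree one.

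\begin{lemma}\label{lem:growth}
If some non-zero noncommutative polynomial vanishes on $\sM(R)$ for all commutative $R$, then $\gd(X)<\infty$.
\end{lemma}
\begin{proof}
By linearisation, we can assume that the polynomial is multilinear, of degree $d$ say. Its value on the universal elements lies in the multilinear component $(\sM^\ast)^{\otimes d}\otimes\sM$ of $R_d\otimes\sM$, and is adjoint to the morphism $\sM^{\otimes d}\to\sM$ that it defines. So $\sM$ satisfies a polynomial identity of degree $d$.

Put $Y=X^{\otimes r}$ and $n=3d^{2r}$. As $Y\otimes Y^\ast\cong\sM^{\otimes r}$ as algebras, \eqref{eq:regev} gives
\[c_n(Y\otimes Y^\ast)\le c_n(\sM)^r\le d^{2nr}=(n/3)^n<n!.\]
So $Y\otimes Y^\ast$ satisfies an identity of degree $n$, and we can assume that $x_1\cdots x_n$ occurs in it. Suppose there is a chain $0\subsetneq Y_1\subsetneq\dots\subsetneq Y_n\subsetneq Y$, and put $B_i=Y_i\otimes(Y/Y_i)^\ast$. Then $B_iB_j=0$ for $j\le i$, so all other monomials vanish on $B_1\otimes\dots\otimes B_n$. However, $B_1\cdots B_n=Y_1\otimes(Y/Y_n)^\ast\ne0$. This contradiction shows that $\ell(X^{\otimes r})\le3d^{2r}$.
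\end{proof}

The following is a version of an argument from \cite{Am}.

\begin{lemma}\label{lem:amitsur}
Let $R$ be an $\mathbb N$-graded commutative ind-algebra and $f\in\sM(R)$ homogeneous of degree $d>0$. Let $w:V\to R\otimes X$, with $V$ compact, take values in the image of $1-f$, and denote its homogeneous components by $w_i$. Then
\[\sum_{i=0}^nf^{n-i}\circ w_{id}=0\qquad\text{for large $n$.}\]
In particular, if $1-f$ is an epimorphism, then $f$ is nilpotent.
\end{lemma}
\begin{proof}
After replacing $V$ by a compact object mapping onto it, we have $w=(1-f)\circ u$ for some $u:V\to R\otimes X$. The sum then telescopes to $u_{nd}$, which is zero for large $n$. For the last claim, take $w=\eta\otimes X$.
\end{proof}

\subsection{Proof that (3) implies (1)}

Let $A$ be a simple commutative ind-algebra, so that $A$ is simple as a module and, by (3), artinian. Then $\sM(A)=\Hom_A(A,A\otimes\sM)$ is finite dimensional over the central subfield $\End_A(A)$. It therefore satisfies the standard identity
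\[\mathrm{St}_d=\sum_{w\in S_d}\sgn(w)\,x_{w(1)}\cdots x_{w(d)}\]
for large $d$. We claim that one $d$ works for all $A$. Otherwise, choose for each $d$ a simple commutative $A^{(d)}$ such that $\mathrm{St}_d$ fails on $\sM(A^{(d)})$. The direct limit of the algebras $A^{(1)}\otimes\dots\otimes A^{(d)}$ is non-zero, so it has a simple quotient $A$. Each $A^{(d)}$ embeds in $A$, so $\sM(A)$ satisfies no standard identity, a contradiction.

Fix such a $d$, put $f=\mathrm{St}_d(x_1,\dots,x_d)\in\sM(R_d)$, and let $M$ be the cokernel of $1-f$. For every maximal ideal $\mathfrak m$ of $R_d$, the image of $f$ in $\sM(R_d/\mathfrak m)$ is zero, so that $\mathfrak mM=M$. By (3), the annihilator of every simple $R_d$-module is a maximal ideal. Hence the finitely generated module $M$ has no simple quotient, so $M=0$. By Lemma~\ref{lem:amitsur}, $f$ is nilpotent. By universality, a fixed power of $\mathrm{St}_d$ vanishes on all $\sM(R)$, and Lemma~\ref{lem:growth} gives $\gd(X)<\infty$.\qed

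\subsection{Proof that (4) implies (1)}

Let $x\in\sM(R_1)$ be the universal element, $M$ the cokernel of $1-x$, and $I\subset R_1$ the ideal of positive degrees. Then $IM=M$, so $I+\Ann(M)=R_1$. Hence there is a morphism $t:V\to\Ann(M)\subset R_1$, with $V$ compact, whose component $t_0:V\to\unit$ of degree zero is an epimorphism. Lemma~\ref{lem:amitsur}, for $w=t\otimes X$, gives an $n$ with
\begin{equation}\label{eq:CH}
t_0x^n+t_1x^{n-1}+\dots+t_n=0,
\end{equation}
as morphisms $V\to R_1\otimes\sM$.

Take a commutative $R$ and $a,y_1,\dots,y_n\in\sM(R)$, and consider the Capelli polynomial
\[C(b_0,\dots,b_n)=\sum_{w}\sgn(w)\,b_{w(0)}y_1b_{w(1)}\cdots y_nb_{w(n)},\]
where $w$ runs over the permutations of $\{0,\dots,n\}$. The $R$-linear endomorphism $C(1,a,\dots,a^{n-1},-)$ of $R\otimes\sM$ annihilates $1,a,\dots,a^{n-1}$. By specialising \eqref{eq:CH}, we see that $a^n$ factors through the $R$-submodule they generate. So $C(1,a,\dots,a^n)=0$. This is a non-zero polynomial in $a,y_1,\dots,y_n$, so Lemma~\ref{lem:growth} applies.\qed

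\subsection{Proof that (5) and (6) each imply (1)}

Let $\bk$ be algebraically closed of characteristic zero, and assume that $\cC$ is not of moderate growth. We use two results of Deligne. By \cite[Proposition~0.5]{D}, some $X\in\cC$ is not annihilated by any Schur functor. By \cite[Lemme~2.8]{D}, if a dualisable module $M$ over a commutative ind-algebra $Q$ satisfies $\Sym_Q^nM\ne0$ for all $n$, then there is a commutative $Q$-algebra $Q'\ne0$ such that $Q'$ is a direct summand of $Q'\otimes_QM$.

It follows by induction that there are non-zero commutative ind-algebras $\unit=Q_0\to Q_1\to\cdots$ with
\[Q_r\otimes X\cong Q_r^{\oplus r}\oplus M_r.\]
Indeed, if $\Sym^n_{Q_r}M_r$ were zero, then by the Littlewood--Richardson rule the Schur functor of the rectangle with $r+1$ rows and $n$ columns would annihilate $Q_r\otimes X$, and hence $X$. For a simple quotient $A$ of $\varinjlim Q_r$, the module $A\otimes X$ has infinite length. So (5) fails.

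Next, let $Q$ be the universal commutative ind-algebra with an element $z\in\sM(Q)$ satisfying $z^2=0$. It is a graded quotient of $R_1$. Let $e_1,\dots,e_r\in\sM(Q_r)$ be the projections onto the summands $Q_r$. Over $Q_r[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^2,\dots,\varepsilon_r^2)$, the element $\sum_i\varepsilon_ie_i$ has square zero, and the $r$th power of its trace is $r!\,\varepsilon_1\cdots\varepsilon_r\ne0$. Hence $\tr(z)$ is not nilpotent in $Q$. By Lemma~\ref{lem:amitsur} for the object $\unit$, the algebra $Q/(1-\tr(z))$ is non-zero. Let $A$ be a simple quotient and $B=A\otimes\sM$. The trace $B\to A$ vanishes on $zBz$, because $z^2=0$, whereas $\tr(z)=1$. By Lemma~\ref{lem:regular}, $A$ is not absolutely flat. So (6) fails, which completes the proof of Theorem~\ref{thm:converse}.\qed

\begin{remark}
The last algebra $A$ is finitely generated. So, over an algebraically closed field of characteristic zero, \cite[Question~3.28]{CS} also has an affirmative answer precisely in moderate growth.
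\end{remark}

\begin{question}
Does condition {\rm(5)} or {\rm(6)} in Theorem~B imply moderate growth in positive characteristic?
\end{question}

\end{document}
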